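\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NPpoly}{\mathsf{NP/poly}}
\newcommand{\SM}{\textsc{$d$-Set Matching}}
\newcommand{\PDM}{\textsc{Perfect $d$-Di\-men\-sion\-al Matching}}

\title{Kernelization of Set Matching:\\
A Short Proof of the Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A kernelization shrinks an instance in polynomial time while preserving
its answer. Dell and Marx [SODA 2012] proved that, for $d\ge3$ and
$\varepsilon>0$, \PDM{} has no kernels with $O(k^{d-\varepsilon})$
hyperedges unless $\coNP\subseteq\NPpoly$. Their reduction selects one of
many instances with a two-level gadget, a chain of cyclic switches that is
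analyzed by induction.

We show that a single path can replace this gadget. Its matchings leave a
sliding window of vertices uncovered, and its soundness follows from the
fact that consecutive hyperedges intersect. Together with a pigeonhole
argument of Fomin and Golovach [2026], which we include, this gives a short
proof of the theorem under the weaker hypothesis $\NP\ne\coNP$. The only
result used without proof is the $\NP$-completeness of three-dimensional
matching.
\end{abstract}

\section{Introduction}

Kernelization measures how far efficient preprocessing can shrink the
instances of a hard problem. A \emph{kernelization algorithm} takes an
instance with parameter~$k$ and computes, in deterministic polynomial time,
an equivalent instance whose size is bounded in terms of~$k$. When the
bound can be made polynomial, one would like to know the best exponent.

Lower bounds on kernels originate with \citet{BDFH} and \citet{FS}, who
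excluded polynomial kernels for various problems under the hypothesis
$\coNP\not\subseteq\NPpoly$. \citet{DvM} made the method sensitive to the
exponent. A proof in this framework has two steps. The combinatorial step
merges many instances into one instance with a small parameter, whose
answer is the OR of their answers. The complexity-theoretic step shows that
a small kernel for the merged instance contradicts the hypothesis.
Recently, \citet{FG} simplified the second step and weakened its hypothesis
to $\NP\ne\coNP$.

For packing sets of size~$d$, the combinatorial step was carried out by
\citet{HW}, who reached the exponent $d-3$, and independently by
\citet{DM}, who reached the optimal exponent~$d$. The latter result is the
starting point of further lower bounds, for example for hitting forbidden
minors \citep{GJLS} and for packing subdivided stars \citep{KK}. This note
simplifies its combinatorial step.

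\subsection{Results}

In \SM{}, we are asked whether a $d$-uniform hypergraph contains $k$
pairwise disjoint hyperedges. This problem has kernels with $O(k^d)$
hyperedges \citep{Fellows}. \PDM{} is the special case in which the
vertices form $d$ color classes of size~$k$ and every hyperedge has one
vertex of each color. We reprove the following lower bound.

\begin{theorem}\label{thm:main}
Suppose that \PDM{} has kernels with $O(k^{d-\varepsilon})$ hyperedges for
some integer $d\ge3$ and some real $\varepsilon>0$. Then $\NP=\coNP$, and
in particular $\coNP\subseteq\NPpoly$.
\end{theorem}

With the second conclusion, this is the main result of
\citet[Theorem~1.2]{DM}. The stronger first conclusion is owed to
\citet[Theorem~4 and Corollary~18]{FG}.

Our contribution is the way in which the merged instance selects one of
its inputs. Dell and Marx build a gadget that leaves exactly one of $m$
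blocks of vertices uncovered. They first construct a cycle that switches
between two blocks, then chain $m-1$ such switches, and finally prove
completeness and soundness by two inductions along the chain.

We ask less of the gadget. It knows nothing about blocks and may leave
\emph{any} interval of the right length uncovered, together with one vertex
that records the position of the interval. One additional hyperedge per
input then determines which positions are allowed. A single path meets this
weaker specification, so the switches, their composition, and both
inductions are no longer needed.

\section{Techniques}

Fix $d\ge3$ and write $[n]=\{1,\dots,n\}$. An \emph{instance of order}
$n\ge1$ is a set $G\subseteq[n]^d$. The tuple $(i_1,\dots,i_d)$ stands for
the hyperedge that contains vertex~$i_a$ of color~$a$ for each $a\in[d]$,
and the parameter is $k=n$. Deciding whether $G$ has a perfect matching is
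$\NP$-complete for $d=3$ \citep{Karp}. Repeating the last coordinate of
every tuple extends this to all $d\ge3$. The \emph{OR} of a list of
instances is the statement that at least one of them has a perfect
matching.

The next lemma is the complexity-theoretic step. Its proof is the argument
of \citet{FG}, applied directly to matchings instead of formulas.

\begin{lemma}\label{lem:collision}
Suppose that, for all $m,n\ge1$, any $m^d$ instances of order~$n$ can be
merged in polynomial time into one instance of order at most $dmn$ whose
answer is their OR. If \PDM{} has kernels with $O(k^{d-\varepsilon})$
hyperedges for some $\varepsilon>0$, then $\NP=\coNP$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon\le1$. A kernel with an isolated vertex can be
replaced by a fixed no-instance. Any other kernel has
$O(k^{d-\varepsilon})$ vertices, so after renumbering them we can write it
with $O(k^{d-\varepsilon/2})$ bits. Fix an integer $c>2d/\varepsilon$, and
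set $m=n^c$ and $t=m^d$. Merging $t$ instances of order~$n$ and kernelizing
the result takes time polynomial in~$n$. It produces a string that
determines their OR and has length
\[
  O\big((mn)^{d-\varepsilon/2}\big)
  \le O\big(t\cdot n^{d-c\varepsilon/2}\big).
\]
This is less than~$t$ once $n$ exceeds a constant, which we assume since
smaller instances can be solved directly.

Consider instances $G_1,\dots,G_t$ of order~$n$. For $S\subseteq[t]$, let
$f(S)$ be the string produced when each $G_i$ with $i\notin S$ is replaced
by the edgeless instance. There are $2^t$ sets~$S$ but only $2^t-1$ strings
of length less than~$t$. Hence there is a \emph{collision}, that is, a
triple $(S,T,i)$ with $f(S)=f(T)$ and $i\in S\setminus T$. For any
collision, if $G_i$ has a perfect matching, then so does some $G_j$ with
$j\in T$. Thus deleting $G_i$ from the list preserves the OR.

We now certify that an instance~$G$ of order~$n$ has no perfect matching.
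Start with the list $(G)$ and do the following for $v=1,\dots,n$.
\begin{enumerate}
\item \emph{Branch.} Replace each entry by all instances that arise from it
  by deleting all but one of its hyperedges with first coordinate~$v$. An
  entry without such a hyperedge is dropped.
\item \emph{Prune.} While the list has at least $t$ entries, guess a
  collision $(S,T,i)$ for the first $t$ of them, verify it, and delete
  entry~$i$. Reject if the verification fails.
\end{enumerate}
In the end, every entry has exactly $n$ hyperedges. Accept if no entry is
itself a perfect matching.

The list never has more than $tn^{d-1}$ entries, so the running time is
polynomial. Correct guesses always exist, and both steps preserve the OR.
Hence some run accepts if and only if $G$ has no perfect matching. The
complement of an $\NP$-complete problem is therefore in $\NP$, which gives
$\NP=\coNP$.
\end{proof}

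It remains to merge the instances. We keep the table layout of \citet{DM}:
cut the cube $[mn]^d$ into $m^d$ boxes of side~$n$ and place one input in
each box. To select a box, we have to cover all vertices of each color
except for an interval of length~$n$.

The idea comes from a familiar property of the path
$z_0\,y_1\,z_1\cdots y_N\,z_N$. In a matching that covers every~$y_j$, an
initial segment $y_1,\dots,y_p$ is matched to the left, the remaining $y_j$
are matched to the right, and $z_p$ stays free. Now let $y_j$ also take a
vertex $x_j$ when it is matched to the left, and the vertex $x_{j+n}$ when
it is matched to the right. The change of direction then skips exactly the
interval $x_{p+1},\dots,x_{p+n}$; see Figure~\ref{fig:window}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.4cm,y=1.1cm,
  v/.style={circle,draw,fill=black!15,inner sep=0pt,minimum size=6.5mm},
  free/.style={v,fill=white,very thick}]
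\foreach \j in {3,4} \draw[gray,dashed] (\j,0) -- ++(0,2);
\foreach \j in {1,2} \draw[gray,dashed] (\j,0) -- ++(2,2);
\foreach \j in {1,2} \draw[line width=2pt] (\j,0) -- ++(0,2);
\foreach \j in {3,4} \draw[line width=2pt] (\j,0) -- ++(2,2);
\foreach \j in {1,2,3,4} \node[v] at (\j,0) {$y_{\j}$};
\foreach \j in {0,1,3,4} \node[v] at (\j+1,1) {$z_{\j}$};
\foreach \j in {1,2,5,6} \node[v] at (\j,2) {$x_{\j}$};
\foreach \j in {3,4} \node[free] at (\j,2) {$x_{\j}$};
\node[free] at (3,1) {$z_2$};
\end{tikzpicture}
\caption{The window gadget for $d=3$, $n=2$, and $N=4$. Each straight line
is a hyperedge: the $L_j$ are vertical and the $R_j$ are slanted. The bold
matching leaves the window $U_2=\{x_3,x_4,z_2\}$ uncovered.}
\label{fig:window}
\end{figure}

\section{Kernelization of the Set Matching Problem}

The reduction uses the following properties of this path.

\begin{lemma}[Window gadget]\label{lem:window}
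For all integers $n\ge1$ and $N\ge0$, one can construct in time polynomial
in $n+N$ a $d$-partite $d$-uniform hypergraph~$W$ as follows. Its color
classes are $\{x_1,\dots,x_{N+n}\}$, $\{z_0,\dots,z_N\}$, and $d-2$ classes
of $N$ \emph{private} vertices each. The \emph{windows}
\[
  U_p=\{x_{p+1},\dots,x_{p+n},z_p\},\qquad 0\le p\le N,
\]
satisfy two conditions.
\begin{enumerate}
\item[(i)] (Completeness) For every~$p$, there is a perfect matching of
  $W-U_p$.
\item[(ii)] (Soundness) Every matching of $W$ that covers all private
  vertices is a perfect matching of $W-U_p$ for some~$p$.
\end{enumerate}
\end{lemma}

The gadget is constructed in \S\ref{sec:gadget}. We first derive the
reduction from it.

\begin{lemma}\label{lem:merge}
For all $m,n\ge1$, any $m^d$ instances of order~$n$ can be merged in
polynomial time into one instance of order at most $dmn$ whose answer is
their OR.
\end{lemma}

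\begin{proof}
Let $N=(m-1)n$ and $P=\{0,n,2n,\dots,N\}$, and index the inputs as $G_p$
for $p=(p_1,\dots,p_d)\in P^d$. Take disjoint copies $W^1,\dots,W^d$ of the
window gadget, whose vertices and windows we distinguish by superscripts.
Rotate the colors of $W^a$ so that its $x$-vertices have color~$a$ and its
$z$-vertices have color $a+1$ modulo~$d$. Each color then occurs on exactly
$dN+n+1\le dmn$ vertices. The output~$G$ consists of these gadgets and, for
every $p\in P^d$,
\begin{itemize}
\item the \emph{marker} hyperedge $\{z^1_{p_1},\dots,z^d_{p_d}\}$, and
\item a copy of $G_p$, which has the hyperedge
  $\{x^1_{p_1+i_1},\dots,x^d_{p_d+i_d}\}$ for each
  $(i_1,\dots,i_d)\in G_p$.
\end{itemize}
Every hyperedge of $G$ has one vertex of each color.

For completeness, suppose that $G_p$ has a perfect matching. Its copy and
the marker of~$p$ together partition $U^1_{p_1}\cup\dots\cup U^d_{p_d}$.
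Lemma~\ref{lem:window}(i) extends them to a perfect matching of~$G$.

For soundness, let $M$ be a perfect matching of~$G$. The private vertices
of $W^a$ lie only in hyperedges of~$W^a$. By Lemma~\ref{lem:window}(ii),
the gadget hyperedges in $M$ therefore leave exactly one window $U^a_{p_a}$
uncovered in each~$W^a$. The vertex $z^a_{p_a}$ must be covered by a
marker, so $p_a\in P$ for every~$a$. The $x$-vertices of the windows must
be partitioned by hyperedges copied from the inputs. Since the intervals
$\{q+1,\dots,q+n\}$ for $q\in P$ are disjoint, all these hyperedges come
from $G_p$ with $p=(p_1,\dots,p_d)$. They form a perfect matching of~$G_p$.
\end{proof}

Lemma~\ref{lem:merge} is the premise of Lemma~\ref{lem:collision}, so the
two together prove Theorem~\ref{thm:main}.

\subsection{Construction of the Window Gadget}\label{sec:gadget}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
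For $j\in[N]$, let $Y_j$ consist of the $j$th vertex of each private class.
This set is nonempty because $d\ge3$. The hyperedges of $W$ are
\[
  L_j=Y_j\cup\{x_j,z_{j-1}\}
  \qquad\text{and}\qquad
  R_j=Y_j\cup\{x_{j+n},z_j\}
  \qquad\text{for } j\in[N].
\]
The set $M_p=\{L_1,\dots,L_p,R_{p+1},\dots,R_N\}$ is a perfect matching of
$W-U_p$, which proves~(i). A matching that covers all private vertices
contains exactly one of $L_j$ and $R_j$ for each~$j$. It cannot contain
both $R_j$ and $L_{j+1}$, as they share~$z_j$. Hence it equals some~$M_p$,
which proves~(ii).
\end{proof}

The individual hyperedges have the same shape as those in the switches of
\citet[\S3.1]{DM}. One can obtain $W$ by cutting their $m-1$ cycles open
and joining them end to end. This gives up the all-or-nothing behavior of
the blocks, which the cycles were there to enforce. In exchange it frees
the vertex~$z_p$, through which the markers align the window with a block.

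\end{document}
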